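\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper, hmargin={3cm,3cm}, centering]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[Closest integer recurrence along shifted primes]{A short proof of closest integer polynomial multiple recurrence along shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Koutsogiannis proved that the multidimensional Szemer\'edi theorem for real polynomials, rounded to the closest integer, holds with the parameter in $\P-1$ or in $\P+1$. We give a short proof. On a suitable subset of a suspension flow, every return at a real time forces a return of the original system at the closest integer time. Hence there is no rounding error to estimate, and no equidistribution or Diophantine argument is needed. The only deep results we quote are the polynomial Szemer\'edi theorem for integer polynomials and the Gowers uniformity of the primes.
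\end{abstract}

\maketitle

\section{Introduction and main results}

The \emph{upper Banach density} of a set $E\subseteq\Z^\ell$ is
$$d^\ast(E)=\limsup_{I}\frac{|E\cap I|}{|I|},$$
where $I$ runs over boxes in $\Z^\ell$ all of whose sides tend to infinity. Bergelson and Leibman (\cite{BL}) showed that if $d^\ast(E)>0$ and $q_1,\ldots,q_m\colon\Z\to\Z^\ell$ are polynomials vanishing at $0$, then $E$ contains a configuration $u,u+q_1(n),\ldots,u+q_m(n)$ with $n\in\N$.

Write $\P$ for the set of primes. Frantzikinakis, Host and Kra (\cite{FHK}) proved that $n$ can be taken in $\P-1$, and also in $\P+1$. Earlier cases are due to S\'ark\"ozy (\cite{Sa}) for differences, to Wooley and Ziegler (\cite{WZ}) for $\ell=1$, and to Bergelson, Leibman and Ziegler (\cite{BLZ}) for linear polynomials.

Let $[\cdot]$ be the integer part and $[[t]]=[t+1/2]$ the closest integer, both applied to vectors coordinatewise. After work of Sun (\cite{Su}) on linear iterates, Koutsogiannis extended the result of \cite{FHK} to real coefficients. The purpose of this article is to give a simpler proof of his theorem.

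\begin{theorem}[{\cite[Theorem~1.1]{K}}]\label{T:comb}
Let $q_1,\ldots,q_m\colon\Z\to\R^\ell$ be polynomials vanishing at $0$, and let $E\subseteq\Z^\ell$ satisfy $d^\ast(E)>0$. Then
$$d^\ast\big(E\cap(E+[[q_1(n)]])\cap\ldots\cap(E+[[q_m(n)]])\big)>0$$
for a set of $n\in\P-1$ of positive lower relative density. The same is true for $\P+1$.
\end{theorem}

As usual, we work with an ergodic form of the statement.

\begin{definition*}
A \emph{system} $(X,\mathcal X,\mu,T_1,\ldots,T_\ell)$ is a probability space together with commuting invertible measure preserving transformations. For $z\in\Z^\ell$ we put $T^z=T_1^{z_1}\cdots T_\ell^{z_\ell}$.
\end{definition*}

\begin{theorem*}[Furstenberg Correspondence Principle, \cite{Fu}; see also \cite{BL}]
Given $E\subseteq\Z^\ell$, one can find a system and a set $A\in\mathcal X$ with $\mu(A)=d^\ast(E)$ such that, for all $m\in\N$ and $z_1,\ldots,z_m\in\Z^\ell$,
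$$d^\ast\Big(E\cap\bigcap_{j=1}^m(E+z_j)\Big)\geq\mu\Big(A\cap\bigcap_{j=1}^mT^{-z_j}A\Big).$$
\end{theorem*}

\begin{theorem}\label{T:erg}
For $\ell,m,d\in\N$ and $0<\alpha\leq1$ there is $c>0$ with the following property. Let $(X,\mathcal X,\mu,T_1,\ldots,T_\ell)$ be a system, let $A\in\mathcal X$ satisfy $\mu(A)\geq\alpha$, and let $q_1,\ldots,q_m\colon\Z\to\R^\ell$ be polynomials of degree at most $d$ vanishing at $0$. Then, for $\varepsilon\in\{1,-1\}$,
$$\liminf_{H\to\infty}\frac1{\pi(H)}\sum_{p\in\P\cap[1,H]}\mu\Big(A\cap\bigcap_{j=1}^mT^{-[[q_j(p-\varepsilon)]]}A\Big)\geq c.$$
\end{theorem}

Each term of the sum is at most $1$, so the primes giving a positive term have lower relative density at least $c$. Thus Theorem~\ref{T:erg} contains \cite[Theorem~1.2]{K} and the remark on relative density that follows it. By the correspondence principle it implies Theorem~\ref{T:comb}. We do not treat the further results of \cite{K} on mean convergence, integer parts of monomials and Gowers uniform sets.

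\medskip

The proof in \cite{K} has to deal with the rounding twice. First, the prime-weighted averages with rounded iterates are approximated by averages for a suspension flow, and the error is bounded using Weyl's theorem, trigonometric approximation and exponential sums over primes (\cite[Theorem~3.1]{K}). Second, a uniform recurrence theorem for rounded polynomials is derived from a uniform lower bound for the density of polynomial Bohr sets (\cite[Lemma~3.4 to Corollary~3.9]{K}). The later articles \cite{KLMR} and \cite{KT} on rounded iterates along primes also combine flows with equidistribution estimates.

We replace both steps by one inclusion of sets, Lemma~\ref{L:flow}. Recurrence needs only a lower bound, and a lower bound valid for \emph{every} $n$ is obtained by confining all $m+1$ points of the configuration to the same cube of side $1/2$ in the suspension. For a reader willing to quote the main theorem of \cite{FHK}, that lemma alone proves Theorem~\ref{T:comb} (see the remark after it). We do not quote that theorem. We also prove, in the forms we need, the uniform recurrence theorem and the Gowers norm estimate that \cite{K} imports from \cite{BHMP} and \cite{FHK}.

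The ingredients have well-known sources. The use of suspension flows for integer parts goes back to Lesigne (\cite{Le}) and to Boshernitzan, Jones and Wierdl (\cite{BJW}); for multiple averages it is due to Wierdl and Koutsogiannis (see \cite{K}). Restricting to a small cube is the familiar way of forcing a Bohr condition, as in \cite[Lemma~3.4]{K} or \cite[Corollary~1.1]{M}. Once the rounding has been removed, our plan is that of \cite{FHK}. What we add is the observation that the cube makes the passage to the flow exact.

\medskip

\noindent{\bf Notation.} We write $\N=\{1,2,\ldots\}$, $[1,N]=\{1,\ldots,N\}$ and $\pi(N)=|\P\cap[1,N]|$. The fractional part of a vector is $\{v\}=v-[v]$. The group $\Z_M=\Z/M\Z$ is identified with $[1,M]$, and a function on $\Z$ is regarded as a function on $\Z_M$ by restriction to $[1,M]$. The symbol $\E$ denotes an average over a finite set, and $\phi$ is Euler's function.

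\section{Definitions and tools}

Besides the correspondence principle and the prime number theorem, we use two results. The first is the polynomial Szemer\'edi theorem, in its qualitative form.

\begin{theorem}[{\cite[Theorem~A]{BL}}]\label{T:BL}
Let $(X,\mathcal X,\mu,T_1,\ldots,T_k)$ be a system, let $\mu(A)>0$, and let $P_1,\ldots,P_m\colon\Z\to\Z^k$ be polynomials vanishing at $0$. Then $\mu\big(A\cap\bigcap_{j}T^{-P_j(n)}A\big)>0$ for some $n\in\N$.
\end{theorem}

\begin{definition*}
For $a\colon\Z_M\to\R$ put $a_h(n)=a(n+h)$. The \emph{Gowers norms} of $a$ (\cite{G}) are given by
$$\norm{a}_{U_1(\Z_M)}=|\E_{n\in\Z_M}a(n)|,\qquad \norm{a}_{U_{s+1}(\Z_M)}^{2^{s+1}}=\E_{h\in\Z_M}\norm{a\cdot a_h}_{U_s(\Z_M)}^{2^s}.$$
They are non-decreasing in $s$.
\end{definition*}

For an integer $w>2$, let $W$ be the product of the primes smaller than $w$, and set
$$\Lambda'_{w,r}(n)=\frac{\phi(W)}{W}\,{\bf 1}_\P(Wn+r)\log(Wn+r).$$
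The second result is due to Green, Tao and Ziegler. We state it as in \cite[Theorem~2.2]{FHK}.

\begin{theorem}[\cite{GT}, \cite{GT2}, \cite{GTZ}]\label{T:GTZ}
For every $s\in\N$,
$$\lim_{w\to\infty}\ \limsup_{N\to\infty}\ \max_{\substack{1\leq r\leq W\\ \gcd(r,W)=1}}\norm{(\Lambda'_{w,r}-1){\bf 1}_{[1,N]}}_{U_s(\Z_{sN})}=0.$$
\end{theorem}

\begin{definition*}
A \emph{flow} on a probability space $(Y,\nu)$ is a family $(S_v)_{v\in\R^\ell}$ of measure preserving maps of $Y$ with $S_0=\mathrm{id}$ and $S_{v+v'}=S_v\circ S_{v'}$.
\end{definition*}

\section{Main estimates}

The first lemma removes the rounding.

\begin{lemma}\label{L:flow}
Let $(X,\mathcal X,\mu,T_1,\ldots,T_\ell)$ be a system and $A\in\mathcal X$. There are a flow $(S_v)_{v\in\R^\ell}$ on a probability space $(Y,\nu)$ and a set $B\subseteq Y$ with $\nu(B)=2^{-\ell}\mu(A)$ such that, for all $v_1,\ldots,v_m\in\R^\ell$,
$$\mu\Big(A\cap\bigcap_{j=1}^mT^{-[[v_j]]}A\Big)\geq\nu\Big(B\cap\bigcap_{j=1}^mS_{v_j}^{-1}B\Big).$$
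\end{lemma}

\begin{proof}
Let $Y=X\times[0,1)^\ell$, let $\nu$ be the product of $\mu$ and Lebesgue measure, and put
$$S_v(x,u)=\big(T^{[u+v]}x,\{u+v\}\big),\qquad B=A\times[0,1/2)^\ell.$$
Each $S_v$ preserves $\nu$ by Fubini's theorem. The group law follows from the identity $[u+v]+[\{u+v\}+v']=[u+v+v']$.

Suppose that $(x,u)$ and $S_v(x,u)$ both lie in $B$. Then
$$v-[u+v]=\{u+v\}-u\in(-1/2,1/2)^\ell.$$
Hence $[u+v]=[[v]]$, and so $T^{[[v]]}x\in A$. This shows that
$$B\cap S_v^{-1}B\subseteq\big(A\cap T^{-[[v]]}A\big)\times[0,1)^\ell.$$
Intersect over $v=v_1,\ldots,v_m$ and take measures.
\end{proof}

It therefore suffices to study the sequence
\begin{equation}\label{E:rho}
\rho(n)=\nu\Big(B\cap\bigcap_{j=1}^mS_{q_j(n)}^{-1}B\Big).
\end{equation}

\begin{remark*}
If $q_j(n)=\sum_{k=1}^dn^kv_{j,k}$, then $S_{q_j(n)}=\prod_{k=1}^d(S_{v_{j,k}})^{n^k}$, as noted in \cite{K}. So $\rho$ involves only integer polynomial iterates of $md$ commuting transformations. The recurrence theorem of \cite{FHK} then gives $\rho(n)>0$ on a set of positive relative density in each of $\P-1$ and $\P+1$, and Theorem~\ref{T:comb} follows. The rest of the article replaces this citation by a proof.
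\end{remark*}

Next we bound the mean of $\rho$ along the multiples of $W$ from below, uniformly in $W$. We use a compactness argument in the spirit of \cite{BHMP}, followed by Varnavides' averaging over dilates (\cite{V}), which is also used in \cite{K}.

\begin{lemma}\label{L:mean}
For $m,d\in\N$ and $0<\delta\leq1$ there is $\kappa>0$ with the following property. For every flow, every set $B$ with $\nu(B)\geq\delta$ and all polynomials $q_1,\ldots,q_m\colon\Z\to\R^\ell$ of degree at most $d$ vanishing at $0$, the sequence \eqref{E:rho} satisfies
$$\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\rho(Wn)\geq\kappa\qquad\text{for every }W\in\N.$$
\end{lemma}

\begin{proof}
Let $(e_{j,k})$ be the standard basis of $\Z^{md}$ and put $P_j(n)=\sum_{k=1}^dn^ke_{j,k}$. Let $\sigma$ be the shift action of $\Z^{md}$ on $\Omega=\{0,1\}^{\Z^{md}}$, and consider the clopen sets
$$C=\{\omega\in\Omega:\omega(0)=1\},\qquad C_n=C\cap\bigcap_{j=1}^m\sigma^{-P_j(n)}C.$$
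The shift invariant Borel probability measures $\lambda$ with $\lambda(C)\geq\delta$ form a weak$^\ast$ compact set $\mathcal K$. Its open subsets $\{\lambda\in\mathcal K:\sum_{n=1}^L\lambda(C_n)>1/L\}$ increase with $L\in\N$, and they cover $\mathcal K$ by Theorem~\ref{T:BL}. So one of them is all of $\mathcal K$. Fix such an $L=L(m,d,\delta)$.

Write $q_j(n)=\sum_{k=1}^dn^kv_{j,k}$. Given $t\in\N$, let $\theta\colon\Z^{md}\to\R^\ell$ be the homomorphism with $\theta(e_{j,k})=t^kv_{j,k}$, so that $\theta(P_j(n))=q_j(tn)$. Let $\lambda$ be the image of $\nu$ under the map
$$Y\to\Omega,\qquad y\mapsto\big({\bf 1}_B(S_{\theta(z)}y)\big)_{z\in\Z^{md}}.$$
Then $\lambda$ is shift invariant, $\lambda(C)=\nu(B)$ and $\lambda(C_n)=\rho(tn)$. Therefore
$$\sum_{n=1}^L\rho(tn)>\frac1L\qquad\text{for every }t\in\N.$$
Sum this over $t=W,2W,\ldots,[N/L]W$. For each fixed $n\leq L$, the products $tn$ are distinct elements of $\{W,2W,\ldots,NW\}$. Hence $L\sum_{n=1}^N\rho(Wn)\geq[N/L]/L$, and we can take $\kappa=L^{-3}$.
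\end{proof}

The last lemma is a form of \cite[Lemma~3.5]{FHK} (compare also \cite[Theorem~4.2]{T}), proved by the PET induction of \cite{B} and \cite{BL}. We expand a square in place of applying van der Corput's inequality, so there is no error term and no growth condition on the weight.

\begin{lemma}\label{L:pet}
For $\ell,m,d\in\N$ there is an integer $s\geq2$ with the following property. Let $(S_v)_{v\in\R^\ell}$ be a flow on $(Y,\nu)$, let $f_0,\ldots,f_m\colon Y\to[-1,1]$ be measurable, and let $q_1,\ldots,q_m\colon\Z\to\R^\ell$ be polynomials of degree at most $d$, with arbitrary constant terms. If $a\colon\Z\to\R$ vanishes outside $[1,N]$ and $M\geq2N$, then
\begin{equation}\label{E:pet}
\Big|\frac1M\sum_{n\in\Z}a(n)\int f_0\prod_{j=1}^mf_j\circ S_{q_j(n)}\,d\nu\Big|\leq\norm{a}_{U_s(\Z_M)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ell$ and $d$. The \emph{type} of a family of polynomials is $\tau=(\tau_d,\ldots,\tau_1)$, where $\tau_k$ is the number of distinct leading coefficients (vectors in $\R^\ell$) of its members of degree $k$. Types are well ordered lexicographically. We show by induction on $\tau$ that, for every $m$, some $s(\tau,m)$ works for all families of type $\tau$ with at most $m$ members. This suffices, because families of bounded size have finitely many types and $s$ can always be increased.

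A factor whose polynomial is constant can be absorbed into $f_0$ without changing the type. If $\tau=0$, this gives \eqref{E:pet} already with $s=1$. Otherwise we may assume that no $q_j$ is constant and that $q_1$ has the least degree, say $k\geq1$.

Let $J$ be the left side of \eqref{E:pet}. Remove $f_0$ by the Cauchy--Schwarz inequality, expand the square, and compose the integrand of the term indexed by $(n,n+h)$ with $S_{-q_1(n)}$. We get
\begin{align*}
J^2&\leq\int\Big(\frac1M\sum_na(n)\prod_{j}f_j\circ S_{q_j(n)}\Big)^2d\nu\\
&=\frac1M\sum_{|h|<N}\frac1M\sum_na(n)a(n+h)\int\prod_{j}\big(f_j\circ S_{q_j(n)-q_1(n)}\big)\big(f_j\circ S_{q_j(n+h)-q_1(n)}\big)\,d\nu.
\end{align*}
Fix $h$ and consider the polynomials $q_j(n)-q_1(n)$ and $q_j(n+h)-q_1(n)$. If $\deg q_j>k$, both have the same leading term as $q_j$. If $\deg q_j=k$, both have degree at most $k$, and their coefficient of $n^k$ is the leading coefficient of $q_j$ minus that of $q_1$. So in the new family $\tau_d,\ldots,\tau_{k+1}$ are unchanged and $\tau_k$ has dropped by one.

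The new family has at most $2m$ members, so its type lies in a finite set of types smaller than $\tau$. By induction, one $s$, depending only on $\tau$ and $m$, works for all these families. Since $M\geq2N$, the integers $|h|<N$ are distinct modulo $M$, and for such $h$ the product $a\cdot a_h$ is the same whether the shift is taken in $\Z$ or in $\Z_M$. The induction hypothesis and H\"older's inequality now give
$$J^2\leq\E_{h\in\Z_M}\norm{a\cdot a_h}_{U_s(\Z_M)}\leq\Big(\E_{h\in\Z_M}\norm{a\cdot a_h}_{U_s(\Z_M)}^{2^s}\Big)^{1/2^s}=\norm{a}_{U_{s+1}(\Z_M)}^2.$$
So we can take $s(\tau,m)=s+1$.
\end{proof}

\section{Proof of main results}

We saw in the introduction that Theorem~\ref{T:comb} follows from Theorem~\ref{T:erg}.

\begin{proof}[Proof of Theorem~\ref{T:erg}]
Take the flow and the set $B$ of Lemma~\ref{L:flow}, and define $\rho$ by \eqref{E:rho}. By that lemma, it is enough to bound the averages of $\rho(p-\varepsilon)$ from below.

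Let $\kappa$ be given by Lemma~\ref{L:mean} for $\delta=2^{-\ell}\alpha$, and let $s$ be given by Lemma~\ref{L:pet}. Fix $w$ so large that the $\limsup$ in Theorem~\ref{T:GTZ} is less than $\kappa/(2s)$. Then $W$ depends only on $\ell,m,d$ and $\alpha$. Put $r=1$ if $\varepsilon=1$, and $r=W-1$ if $\varepsilon=-1$. In both cases $\gcd(r,W)=1$ and $r-\varepsilon\in\{0,W\}$. As $0\leq\rho\leq1$, replacing $n$ by $n+1$ does not affect the conclusion of Lemma~\ref{L:mean}, so
$$\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\rho(Wn+r-\varepsilon)\geq\kappa.$$
Apply Lemma~\ref{L:pet} to the polynomials $q_j(Wn+r-\varepsilon)$, with $f_0=\dots=f_m={\bf 1}_B$, $a=(\Lambda'_{w,r}-1){\bf 1}_{[1,N]}$ and $M=sN$. For all large $N$ it gives
$$\Big|\frac1N\sum_{n=1}^N\big(\Lambda'_{w,r}(n)-1\big)\rho(Wn+r-\varepsilon)\Big|\leq s\norm{a}_{U_s(\Z_{sN})}\leq\frac\kappa2.$$
Consequently
\begin{equation}\label{E:weighted}
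\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\Lambda'_{w,r}(n)\,\rho(Wn+r-\varepsilon)\geq\frac\kappa2.
\end{equation}

For large $H$ take $N=[H/W]-1$, so that $Wn+r\leq H$ whenever $n\leq N$. Since $\rho\geq0$, the average in \eqref{E:weighted} is at most
$$\frac{\phi(W)\log H}{WN}\sum_{p\in\P\cap[1,H]}\rho(p-\varepsilon).$$
By the prime number theorem, $WN/\log H\sim\pi(H)$. Hence
$$\liminf_{H\to\infty}\frac1{\pi(H)}\sum_{p\in\P\cap[1,H]}\rho(p-\varepsilon)\geq\frac{\kappa}{2\phi(W)},$$
and the theorem holds with $c=\kappa/(2\phi(W))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} V.~Bergelson. Weakly mixing PET. {\em Ergodic Theory Dynam. Systems} \textbf{7} (1987), 337--349.

\bibitem{BHMP} V.~Bergelson, B.~Host, R.~McCutcheon, F.~Parreau. Aspects of uniformity in recurrence. {\em Colloq. Math.} \textbf{84/85} (2000), 549--576.

\bibitem{BL} V.~Bergelson, A.~Leibman. Polynomial extensions of van der Waerden's and Szemer\'edi's theorems. {\em J. Amer. Math. Soc.} \textbf{9} (1996), 725--753.

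\bibitem{BLZ} V.~Bergelson, A.~Leibman, T.~Ziegler. The shifted primes and the multidimensional Szemer\'edi and polynomial van der Waerden theorems. {\em C. R. Math. Acad. Sci. Paris} \textbf{349} (2011), 123--125.

\bibitem{BJW} M.~Boshernitzan, R.~L.~Jones, M.~Wierdl. Integer and fractional parts of good averaging sequences in ergodic theory. In {\em Convergence in Ergodic Theory and Probability}, de Gruyter, Berlin, 1996.

\bibitem{FHK} N.~Frantzikinakis, B.~Host, B.~Kra. The polynomial multidimensional Szemer\'edi theorem along shifted primes. {\em Israel J. Math.} \textbf{194} (2013), 331--348.

\bibitem{Fu} H.~Furstenberg. Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions. {\em J. Analyse Math.} \textbf{31} (1977), 204--256.

\bibitem{G} W.~T.~Gowers. A new proof of Szemer\'edi's theorem. {\em Geom. Funct. Anal.} \textbf{11} (2001), 465--588.

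\bibitem{GT} B.~Green, T.~Tao. Linear equations in primes. {\em Ann. of Math.} \textbf{171} (2010), 1753--1850.

\bibitem{GT2} B.~Green, T.~Tao. The M\"obius function is strongly orthogonal to nilsequences. {\em Ann. of Math.} \textbf{175} (2012), 541--566.

\bibitem{GTZ} B.~Green, T.~Tao, T.~Ziegler. An inverse theorem for the Gowers $U^{s+1}[N]$-norm. {\em Ann. of Math.} \textbf{176} (2012), 1231--1372.

\bibitem{K} A.~Koutsogiannis. Closest integer polynomial multiple recurrence along shifted primes. \texttt{arXiv:1512.02264}.

\bibitem{KLMR} A.~Koutsogiannis, A.~N.~Le, J.~Moreira, F.~K.~Richter. Structure of multicorrelation sequences with integer part polynomial iterates along primes. \texttt{arXiv:2004.11835}.

\bibitem{KT} A.~Koutsogiannis, K.~Tsinas. Ergodic averages for sparse sequences along primes. \texttt{arXiv:2309.04939}.

\bibitem{Le} E.~Lesigne. On the sequence of integer parts of a good sequence for the ergodic theorem. {\em Comment. Math. Univ. Carolin.} \textbf{36} (1995), 737--743.

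\bibitem{M} H.~Mousavi. Quantitative polynomial Szemer\'edi theorems along shifted primes with nil-Bohr restrictions. \texttt{arXiv:2612.10726}.

\bibitem{Sa} A.~S\'ark\"ozy. On difference sets of sequences of integers, III. {\em Acta Math. Acad. Sci. Hungar.} \textbf{31} (1978), 355--386.

\bibitem{Su} W.~Sun. Multiple recurrence and convergence for certain averages along shifted primes. {\em Ergodic Theory Dynam. Systems} \textbf{35} (2015), 1592--1609.

\bibitem{T} J.~Ter\"av\"ainen. Pointwise convergence of ergodic averages with M\"obius weight. \texttt{arXiv:2401.03174}.

\bibitem{V} P.~Varnavides. On certain sets of positive density. {\em J. London Math. Soc.} \textbf{34} (1959), 358--360.

\bibitem{WZ} T.~Wooley, T.~Ziegler. Multiple recurrence and convergence along the primes. {\em Amer. J. Math.} \textbf{134} (2012), 1705--1732.

\end{thebibliography}
\end{document}
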